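\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3.5cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\HK}{\mathsf{H\kern-3pt K}}
\newcommand{\He}{\mathsf{He}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{Short proofs of transportation inequalities for Markov kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of two theorems of Baudoin and
Eldredge on Markov kernels over a length space. The reverse Poincar\'e
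inequality is equivalent to a Hellinger--Kantorovich contraction, and
the reverse logarithmic Sobolev inequality is equivalent both to an
entropic transportation-cost contraction and to Wang's Harnack
inequality. Both results follow from the same two elementary lemmas on
the Hamilton--Jacobi inequality. The first theorem was originally
stated with a third condition, of Harnack type. We show that this
condition gives back the other two only with a loss of a factor $2$,
which is sharp, and we supply a Harnack inequality for which the
equivalence is exact.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proofs of the two main
results of F.~Baudoin and N.~Eldredge \cite{BE}, which characterize
gradient bounds for a Markov kernel $P$ through its action on
probability measures. The first result \cite[Theorem 3.7]{BE} extends
work of Luise and Savar\'e \cite{LS} on the heat flow in
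$\mathrm{RCD}(K,\infty)$ spaces. It identifies the reverse Poincar\'e
inequality
\begin{equation}\label{rpi-intro}
  |\nabla Pf|^2\le C\big(P(f^2)-(Pf)^2\big)
\end{equation}
with the contraction $\He_2(\mu_0P,\mu_1P)\le\HK_{4/C}(\mu_0,\mu_1)$
between the Hellinger and Hellinger--Kantorovich distances. The second
\cite[Theorem 5.15]{BE} identifies the reverse logarithmic Sobolev
inequality
\begin{equation}\label{rlsi-intro}
  Pf\,|\nabla\ln Pf|^2\le C\big(P(f\ln f)-Pf\ln Pf\big)
\end{equation}
with Wang's Harnack inequality, and with the contractions
\begin{equation}\label{eti-intro}
  T_{0,\kappa C}(\mu_0P,\mu_1P)\le T_{\kappa,\kappa C}(\mu_0,\mu_1),
  \qquad\kappa>0,
\end{equation}
for a family of R\'enyi-type divergences $T_{a,b}$.

The longest argument in \cite{BE} leads from \eqref{eti-intro} to
Wang's inequality. It expresses $T_{0,b}$ through the R\'enyi
divergence, estimates $T_{a,b}$ between point masses, deduces an
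integrated Harnack inequality, and dualizes the latter (for this
duality see \cite[Proposition 2.4]{W10} or \cite[Section 6.2]{AC}). The
constant obtained in this way is too large. It is repaired by taking
the exponent close to $1$ and iterating \cite[Proposition 2.1]{W10}.

We replace this chain by two substitutions. The first turns the
inequality defining $T_{a,b}$ into a plain Hamilton--Jacobi inequality,
and gives the sharp bound between point masses (Lemma
\ref{point-mass}). The second inserts one explicit test function into
\eqref{eti-intro}, and gives Wang's inequality with the correct
constant. No densities, R\'enyi divergences or iteration are needed. To
return to \eqref{rlsi-intro}, we bound $\ln Pf(y)$ on both sides using
only integrals against the fixed measure $P(x,\cdot)$. This removes
the continuity argument and the case distinction of \cite{BE}. The
outcome is Theorem \ref{entropic}, which is
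\cite[Theorem 5.15]{BE} in full.

The same scheme proves the first result (Theorem \ref{poincare}), but
here the statement needs a correction. In \cite[Theorem 3.7]{BE},
inequality \eqref{rpi-intro} is also said to be equivalent to
\begin{equation}\label{hpi-intro}
  Pf(x)\le Pf(y)+\sqrt C\,d(x,y)\sqrt{P(f^2)(x)},\qquad f\ge0,
\end{equation}
with a reference to \cite[Proposition 1.3]{W14}. The implication from
\eqref{hpi-intro} to \eqref{rpi-intro} with the same constant is false
(Example \ref{counter}). We prove it with $2C$ in place of $C$, which is
optimal, and we prove the rest of the theorem as stated. The
applications in \cite{BE} do not use the false implication.

Several ingredients are borrowed. Obtaining a contraction by applying
$P$ to Hamilton--Jacobi subsolutions is the method of
\cite{Kuwada,LMS,LS}. That step is already short, and we carry it out
as in \cite{BE}. Lemma \ref{integrate} is the classical integration
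along curves of Li and Yau \cite{LY}. The variable speed in its proof
is used in \cite[Section 5]{W10}, and a version for graphs appears in
\cite[Lemma 3.1]{DLZ}. In Lemma \ref{differentiate}, the idea of taking
the parameter proportional to the distance comes from the proof in
\cite{BE}, where it is credited to Wang \cite{W06}. The family
$f/(1+sf)$ is taken from \cite{W14,LS}, and differentiating
$p^{-1}\ln P(f^p)$ in $p$ is familiar from the usual derivation of
Wang's inequality from \eqref{rlsi-intro}, as in
\cite[Proposition 3.4]{BB}.

\section{Setting and two elementary lemmas}

Let $(X,d)$ be a separable length space. (In \cite{BE} it is also
complete and proper; we will not need this.) We write $B_b(X)$ for the
bounded Borel functions, $\lip_b(X)$ for the Banach space of bounded
Lipschitz functions, and $\mathcal P(X)$ for the Borel probability
measures. We fix a Markov kernel $P$ on $X$, acting on measures by
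$\int f\,\dd(\mu P)=\int Pf\,\dd\mu$. For $g:X\to\mathbb R$, set
\[
  |\nabla g|(x)=\limsup_{y\to x}\frac{|g(y)-g(x)|}{d(x,y)},
\]
so that $|\nabla\ln g|=|\nabla g|/g$ when $g>0$. If $|\nabla g|\le M$
everywhere, then $g$ is $M$-Lipschitz, because along a unit-speed curve
it is continuous with Dini derivatives bounded by $M$. Also, if $f$ is
Lipschitz with values in a compact interval $I$ and $F$ is smooth on
$[0,1]\times I$, then $s\mapsto F(s,f)$ belongs to
$C^1([0,1],\lip_b(X))$.

Our first lemma turns a gradient bound into a two-point bound, and the
second goes back.

\begin{lemma}\label{integrate}
Let $u:[0,1]\times X\to\mathbb R$ be Lipschitz, with a jointly
continuous derivative $\partial_su$. Suppose that
$\partial_su_s+a(s)|\nabla u_s|^2\le0$, where $a$ is continuous and
positive, and let $A=\int_0^1a(s)\,\dd s$. Then
\[
  u_1(x)-u_0(y)\le\frac{d(x,y)^2}{4A},\qquad x,y\in X.
\]
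\end{lemma}

\begin{proof}
Given $v>d(x,y)/A$, choose a $v$-Lipschitz curve $c:[0,A]\to X$ from
$y$ to $x$, and put $\gamma_s=c(\int_0^sa)$. The function
$s\mapsto u_s(\gamma_s)$ is Lipschitz. Split its increment over
$[s,s+h]$ at the intermediate value $u_s(\gamma_{s+h})$. This shows
that, for almost every $s$,
\[
  \frac{\dd}{\dd s}\big[u_s(\gamma_s)\big]
  \le\big(\partial_su_s+v\,a(s)|\nabla u_s|\big)(\gamma_s)
  \le a(s)\big(v|\nabla u_s|-|\nabla u_s|^2\big)(\gamma_s)
  \le\frac{a(s)v^2}{4}.
\]
Integrate over $[0,1]$ and let $v\downarrow d(x,y)/A$.
\end{proof}

\begin{lemma}\label{differentiate}
Let $g:X\to\mathbb R$, $x\in X$ and $C>0$. Let $N$ be a real function
on $(-\varepsilon_0,\varepsilon_0)$, differentiable at $0$, with
$N(0)=g(x)$ and $N'(0)\ge0$. If
\begin{equation}\label{sandwich}
  N(-\varepsilon)-\frac{C\,d(x,y)^2}{4\varepsilon}\le g(y)\le
  N(\varepsilon)+\frac{C\,d(x,y)^2}{4\varepsilon}
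\end{equation}
for all $y\in X$ and $0<\varepsilon<\varepsilon_0$, then
$|\nabla g|^2(x)\le CN'(0)$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$, take $\varepsilon=\lambda d(x,y)$, and let $y\to x$.
We get $|\nabla g|(x)\le\lambda N'(0)+C/(4\lambda)$. Now take the
infimum over $\lambda$.
\end{proof}

\section{Hellinger--Kantorovich distances and the reverse Poincar\'e inequality}

\subsection{Dual formulations}

As in \cite{BE}, we work with the dynamic dual form of the
Hellinger--Kantorovich distance, which comes from
\cite[Section 8.4]{LMS}.

\begin{definition}\label{HK-def}
For $\alpha>0$ and $\mu_0,\mu_1\in\mathcal P(X)$, let
$\HK_\alpha(\mu_0,\mu_1)^2$ be the supremum of
$\int\varphi_1\,\dd\mu_1-\int\varphi_0\,\dd\mu_0$ over all
$\varphi\in C^1([0,1],\lip_b(X))$ such that
\begin{equation}\label{HK-sub}
  \partial_s\varphi_s+\frac\alpha4|\nabla\varphi_s|^2+\varphi_s^2\le0.
\end{equation}
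\end{definition}

We denote by $W_2(\mu_0,\mu_1)^2$ the infimum of $\int d^2\,\dd\pi$ over
couplings $\pi$ of $\mu_0$ and $\mu_1$. The Hellinger distance is given
by $\He_2(\nu_0,\nu_1)^2=\int(\sqrt{\rho_0}-\sqrt{\rho_1})^2\,\dd m$,
where $m=\nu_0+\nu_1$ and $\rho_i=\dd\nu_i/\dd m\in[0,1]$. Its dual
formula is standard (see \cite[Section 2.2]{LS}), and we include a
proof.

\begin{lemma}\label{hellinger}
For $\nu_0,\nu_1\in\mathcal P(X)$,
\[
  \He_2(\nu_0,\nu_1)^2=\sup\left\{\int\frac f{1+f}\,\dd\nu_1-\int f\,\dd\nu_0
  \;:\; f\in B_b(X),\ \inf f>-1\right\},
\]
and the supremum may be restricted to Lipschitz $f$.
\end{lemma}

\begin{proof}
With $g=1+f$, the quantity being maximized is
$2-\int(g\rho_0+\rho_1/g)\,\dd m$. This is at most
$2-2\int\sqrt{\rho_0\rho_1}\,\dd m=\He_2(\nu_0,\nu_1)^2$. For
$g=\sqrt{(\rho_1+\eta)/(\rho_0+\eta)}$ we have
$g\rho_0+\rho_1/g\le2\sqrt{(\rho_0+\eta)(\rho_1+\eta)}$, so equality is
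approached as $\eta\downarrow0$. Finally, $\lip_b(X)$ is dense in
$L^1(m)$, so any admissible $f$ is an $m$-a.e.\ limit of Lipschitz
functions with values in $[\inf f,\sup f]$. Dominated convergence gives
the last assertion.
\end{proof}

\subsection{Equivalent inequalities}

\begin{theorem}\label{poincare}
For each $C>0$, the three conditions below are equivalent.
\begin{enumerate}
\item For all $f\in\lip_b(X)$,
\begin{equation}\label{RPI}\tag{RPI}
  |\nabla Pf|^2\le C\big(P(f^2)-(Pf)^2\big).
\end{equation}
\item For all $\mu_0,\mu_1\in\mathcal P(X)$,
\begin{equation}\label{HKC}\tag{HKC}
  \He_2(\mu_0P,\mu_1P)^2\le\HK_{4/C}(\mu_0,\mu_1)^2
  \le\frac C4W_2(\mu_0,\mu_1)^2.
\end{equation}
\item For all $x,y\in X$ and $f\in B_b(X)$ with $\inf f>-1$,
\begin{equation}\label{H}\tag{H}
  P\Big(\frac f{1+f}\Big)(x)\le Pf(y)+\frac C4d(x,y)^2.
\end{equation}
\end{enumerate}
They imply that, for all $x,y\in X$ and nonnegative $f\in B_b(X)$,
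\begin{equation}\label{HPI}\tag{HPI}
  Pf(x)\le Pf(y)+\sqrt C\,d(x,y)\sqrt{P(f^2)(x)}.
\end{equation}
Conversely, \eqref{HPI} implies \eqref{RPI} with constant $2C$.
\end{theorem}

\begin{proof}
\eqref{RPI} $\implies$ \eqref{HKC}: Since
$|\nabla Pf|\le\sqrt C\|f\|_\infty$, the operator $P$ is bounded on
$\lip_b(X)$. Let $f\in\lip_b(X)$ with $\inf f>-1$, and put
$f_s=f/(1+sf)$. Then $s\mapsto Pf_s$ belongs to $C^1([0,1],\lip_b(X))$,
and
\[
  \partial_sPf_s=-P(f_s^2)\le-\frac1C|\nabla Pf_s|^2-(Pf_s)^2.
\]
This is \eqref{HK-sub} with $\alpha=4/C$. Hence
$\int Pf_1\,\dd\mu_1-\int Pf_0\,\dd\mu_0\le\HK_{4/C}(\mu_0,\mu_1)^2$,
and Lemma \ref{hellinger} gives the first inequality. For the second,
Lemma \ref{integrate} shows that any $\varphi$ admissible for
$\HK_{4/C}$ satisfies $\varphi_1(x)-\varphi_0(y)\le\frac C4d(x,y)^2$.
Integrate this against a coupling.

\eqref{HKC} $\implies$ \eqref{H}: Take $\mu_0=\delta_y$,
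$\mu_1=\delta_x$ and use Lemma \ref{hellinger}.

\eqref{H} $\implies$ \eqref{RPI}: Fix $f$ and $x$, and for small
$|\varepsilon|$ let
\[
  N(\varepsilon)=P\Big(\frac f{1-\varepsilon f}\Big)(x),
  \qquad\text{so that}\quad N'(0)=P(f^2)(x).
\]
Applied to $\varepsilon f$ and to $-\varepsilon f$, inequality \eqref{H}
gives the two halves of \eqref{sandwich} with $g=Pf$. By Lemma
\ref{differentiate}, $|\nabla Pf|^2(x)\le CP(f^2)(x)$. Replacing $f$ by
$f-Pf(x)$ yields \eqref{RPI} at $x$. This completes the equivalence.

\eqref{H} $\implies$ \eqref{HPI}: We argue as in \cite{W14}. For
$f\ge0$ and any $\varepsilon>0$ we have
$f/(1+\varepsilon f)\ge f-\varepsilon f^2$. So \eqref{H} for
$\varepsilon f$ gives
\[
  Pf(x)-Pf(y)\le\varepsilon P(f^2)(x)+\frac{C\,d(x,y)^2}{4\varepsilon},
\]
and we take the infimum over $\varepsilon$.

\eqref{HPI} $\implies$ \eqref{RPI} with $2C$: For bounded Borel
$g\ge0$, \eqref{HPI} gives
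\[
  |Pg(x)-Pg(y)|^2\le C\,d(x,y)^2\max\{P(g^2)(x),P(g^2)(y)\}.
\]
Thus $Pg$ is continuous, and likewise $P(g^2)$, so that
$|\nabla Pg|^2\le CP(g^2)$. For $f=f_+-f_-$ it follows that
\[
  |\nabla Pf|^2\le2|\nabla Pf_+|^2+2|\nabla Pf_-|^2\le2CP(f^2).
\]
Subtract a constant from $f$ as before.
\end{proof}

\begin{example}\label{counter}
The factor $2$ cannot be lowered. Let $0<\theta<\frac12$, let
$X=[\theta,1-\theta]$ with the Euclidean distance, and let
$P(x,\cdot)=x\,\delta_{1-\theta}+(1-x)\,\delta_\theta$. This space
satisfies all the assumptions of \cite{BE}. With
$D=f(1-\theta)-f(\theta)$, we have
\[
  Pf(x)-Pf(y)=(x-y)D,\qquad P(f^2)(x)-Pf(x)^2=x(1-x)D^2.
\]
The best constant in \eqref{RPI} is therefore $1/(\theta(1-\theta))$.
If $f\ge0$, then
$P(f^2)\ge\theta\max\{f(\theta),f(1-\theta)\}^2\ge\theta D^2$, so
\eqref{HPI} holds with $C=1/\theta$. The ratio of these constants is
$1/(1-\theta)$, which exceeds $1$ and tends to $2$ as
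$\theta\uparrow\frac12$.
\end{example}

\begin{remark}
For $f\ge0$, inequality \eqref{H} occurs as a step in the proof of
\cite[Proposition 1.3]{W14}. The converse part of that proof yields
$|\nabla Pf|^2\le CP(f^2)$ only for $f\ge0$, whereas centering requires
functions of both signs. This is why \eqref{H} must allow negative
values.
\end{remark}

\section{R\'enyi-type divergences and the reverse logarithmic Sobolev inequality}

\subsection{The divergence between point masses}

The following is \cite[Definition 5.1]{BE}.

\begin{definition}
For $a,b\ge0$, let $\mathcal E_{a,b}$ consist of those
$\varphi\in C^1([0,1],\lip_b(X))$ for which $\inf\varphi>0$ and
\[
  \partial_s\varphi_s+a\,\varphi_s|\nabla\ln\varphi_s|^2
  +b\,\varphi_s\ln\varphi_s\le0.
\]
For $\mu_0,\mu_1\in\mathcal P(X)$, let $T_{a,b}(\mu_0,\mu_1)$ be the
supremum of $\int\varphi_1\,\dd\mu_1-\int\varphi_0\,\dd\mu_0$ over
$\varphi\in\mathcal E_{a,b}$.
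\end{definition}

We need only one property of $T_{a,b}$.

\begin{lemma}\label{point-mass}
Let $a,b>0$, $p=e^b$ and $x,y\in X$. Then
\[
  T_{a,b}(\delta_y,\delta_x)\le\max_{t>0}\,(Kt-t^p),
  \qquad\text{where}\quad
  K=\exp\left(\frac{b\,d(x,y)^2}{4a(p-1)}\right).
\]
\end{lemma}

\begin{proof}
For $\varphi\in\mathcal E_{a,b}$, the function
$u_s=p^{s-1}\ln\varphi_s$ satisfies
\[
  \partial_su_s
  =p^{s-1}\Big(\frac{\partial_s\varphi_s}{\varphi_s}+b\ln\varphi_s\Big)
  \le-a\,p^{1-s}|\nabla u_s|^2.
\]
Lemma \ref{integrate}, with $A=\int_0^1ap^{1-s}\,\dd s=a(p-1)/b$, gives
$u_1(x)-u_0(y)\le\ln K$. Writing $\varphi_0(y)=t^p$, this says that
$\varphi_1(x)\le Kt$.
\end{proof}

\subsection{Equivalent inequalities}

We abbreviate $\Ent_Pf=P(f\ln f)-Pf\ln Pf$, which is nonnegative by
Jensen's inequality.

\begin{theorem}\label{entropic}
For each $C>0$, the three conditions below are equivalent.
\begin{enumerate}
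\item For all positive $f\in\lip_b(X)$,
\begin{equation}\label{rLSI}\tag{rLSI}
  Pf\,|\nabla\ln Pf|^2\le C\Ent_Pf.
\end{equation}
\item For all $\kappa>0$ and $\mu_0,\mu_1\in\mathcal P(X)$,
\begin{equation}\label{ETI}\tag{ETI}
  T_{0,\kappa C}(\mu_0P,\mu_1P)\le T_{\kappa,\kappa C}(\mu_0,\mu_1).
\end{equation}
\item For all $p>1$, $x,y\in X$ and positive $f\in\lip_b(X)$,
\begin{equation}\label{WHI}\tag{WHI}
  Pf(x)^p\le\exp\left(\frac p{p-1}\,\frac{C\,d(x,y)^2}4\right)P(f^p)(y).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Note that \eqref{rLSI} reads $|\nabla Pf|^2\le C\,Pf\,\Ent_Pf$, and that
the left side is unchanged when a constant is added to $f$. Replacing
$f$ by $f+\eta$ and letting $\eta\downarrow0$, we may therefore assume
$\inf f>0$ when proving \eqref{rLSI}. The same reduction applies to
\eqref{WHI}.

\eqref{rLSI} $\implies$ \eqref{ETI}: If $g$ is Lipschitz with
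$|g|\le1$, then \eqref{rLSI} for $2+g$ gives $|\nabla Pg|^2\le9C\ln3$.
So $P$ is bounded on $\lip_b(X)$ and preserves $C^1([0,1],\lip_b(X))$.
For $\varphi\in\mathcal E_{0,\kappa C}$ we have $\inf P\varphi>0$ and
\[
  \partial_sP\varphi_s+\kappa P\varphi_s|\nabla\ln P\varphi_s|^2
  +\kappa C\,P\varphi_s\ln P\varphi_s
  \le P\big(\partial_s\varphi_s+\kappa C\varphi_s\ln\varphi_s\big)\le0.
\]
Thus $P$ maps $\mathcal E_{0,\kappa C}$ into
$\mathcal E_{\kappa,\kappa C}$, and \eqref{ETI} follows from the
definition.

\eqref{ETI} $\implies$ \eqref{WHI}: Put $b=\ln p$ and $a=\kappa=b/C$.
The number $K$ of Lemma \ref{point-mass} is then
$\exp\big(\frac{C\,d(x,y)^2}{4(p-1)}\big)$, and \eqref{WHI} reads
$Pf(x)^p\le K^pP(f^p)(y)$. Let $\tau>0$ maximize $Kt-t^p$. By
homogeneity we may assume $P(f^p)(y)=\tau^p$. The function
$\varphi_s=\exp(p^{1-s}\ln f)$ solves
$\partial_s\varphi_s+b\varphi_s\ln\varphi_s=0$, so it lies in
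$\mathcal E_{0,b}$, and it has $\varphi_0=f^p$, $\varphi_1=f$. Hence
\[
  Pf(x)-\tau^p\le T_{0,b}(\delta_yP,\delta_xP)
  \le T_{a,b}(\delta_y,\delta_x)\le K\tau-\tau^p.
\]
So $Pf(x)\le K\tau$, as required.

\eqref{WHI} $\implies$ \eqref{rLSI}: For $0<q<r$ and $z,w\in X$,
inequality \eqref{WHI} for $f^q$ with $p=r/q$ says that
\[
  \frac1q\ln P(f^q)(z)\le\frac1r\ln P(f^r)(w)+\frac{C\,d(z,w)^2}{4(r-q)}.
\]
Fix $x$, and for $|\varepsilon|<1$ let
\[
  N(\varepsilon)=\frac{\ln P(f^{1+\varepsilon})(x)}{1+\varepsilon},
  \qquad\text{so that}\quad N'(0)=\frac{\Ent_Pf(x)}{Pf(x)}.
\]
The choices $(q,r,z,w)=(1-\varepsilon,1,x,y)$ and
$(1,1+\varepsilon,y,x)$ give the two halves of \eqref{sandwich} with
$g=\ln Pf$. Lemma \ref{differentiate} now yields \eqref{rLSI} at $x$.
\end{proof}

\begin{remark}
The maximum in Lemma \ref{point-mass} equals $(p-1)(K/p)^{p/(p-1)}$.
This coincides with the \emph{lower} bound for
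$T_{a,b}(\delta_y,\delta_x)$ in \cite[Proposition 5.12]{BE}, so the
lemma is in fact an equality. The upper bound in that proposition is
larger because it follows a geodesic at constant speed, while the
optimal speed is proportional to $p^{-s}$. This loss is what made the
iteration in \cite{BE} necessary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} J.~M. Altschuler and S.~Chewi.
Shifted composition I: Harnack and reverse transport inequalities.
arXiv:2311.14520, 2023.

\bibitem{BB} F.~Baudoin and M.~Bonnefont.
Log-Sobolev inequalities for subelliptic operators satisfying a
generalized curvature dimension inequality.
\emph{J. Funct. Anal.} 262 (2012), 2646--2676.

\bibitem{BE} F.~Baudoin and N.~Eldredge.
Transportation inequalities for Markov kernels and their applications.
arXiv:2004.02050. Numbering refers to the version dated March 22, 2021.

\bibitem{DLZ} Y.~Ding, S.~Liu and C.~Zhou.
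Wang's log-Harnack inequality for Markov chains and its applications.
arXiv:2611.02010, 2026.

\bibitem{Kuwada} K.~Kuwada.
Duality on gradient estimates and Wasserstein controls.
\emph{J. Funct. Anal.} 258 (2010), 3758--3774.

\bibitem{LY} P.~Li and S.-T. Yau.
On the parabolic kernel of the Schr\"odinger operator.
\emph{Acta Math.} 156 (1986), 153--201.

\bibitem{LMS} M.~Liero, A.~Mielke and G.~Savar\'e.
Optimal entropy-transport problems and a new Hellinger--Kantorovich
distance between positive measures.
\emph{Invent. Math.} 211 (2018), 969--1117.

\bibitem{LS} G.~Luise and G.~Savar\'e.
Contraction and regularizing properties of heat flows in metric measure
spaces. arXiv:1904.09825, 2019.

\bibitem{W06} F.-Y. Wang.
Dimension-free Harnack inequality and its applications.
\emph{Front. Math. China} 1 (2006), 53--72.

\bibitem{W10} F.-Y. Wang.
Harnack inequalities on manifolds with boundary and applications.
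\emph{J. Math. Pures Appl.} 94 (2010), 304--321. arXiv:0908.2888.

\bibitem{W14} F.-Y. Wang.
Derivative formula and gradient estimates for Gruschin type semigroups.
\emph{J. Theoret. Probab.} 27 (2014), 80--95. arXiv:1109.6738.

\end{thebibliography}
\end{document}
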